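\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,mathrsfs}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{subsection}

\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\Div}{Div}
\DeclareMathOperator{\Grad}{Grad}
\newcommand{\p}{\partial}
\newcommand{\Q}{\mathscr{Q}}
\newcommand{\PP}{\mathscr{P}}

\begin{document}

\title[The mass current and the null structure of compressible Euler flow]
{The Mass Current and a Short Proof of the Null Structure of the Compressible Euler Equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Luk and Speck that recasts the three-dimensional barotropic Euler equations as covariant wave equations for the velocity and the logarithmic density, coupled to a transport-divergence-curl system for the specific vorticity. The proof rests on a first-order identity: up to a scalar weight, the acoustical gradient of the velocity component $v^i$ is the $x^i$-derivative of the mass current plus an undifferentiated vorticity term. The mass current is divergence-free, so one divergence gives the wave equation for $v^i$. The density is treated similarly. The wave operator is never expanded, and both metric null forms come from a single application of the product rule. We also include a brief proof that the quadratic terms satisfy the strong null condition.

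\bigskip

\noindent\textbf{Keywords}: acoustical metric; mass current; null condition; vorticity

\medskip

\noindent\textbf{Mathematics Subject Classification (2020)}: 35Q31, 35L05, 76N10
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}\label{S:INTRO}

This article concerns compressible perfect fluids in three spatial dimensions whose pressure is a smooth function $p=p(\varrho)$ of the density. Luk and Speck \cite{LS} discovered that the equations of motion imply a system of wave and transport equations whose source terms have an exact null structure. Our purpose is to prove their result, in its full generality, by a simpler argument.

\subsection{Background}

\subsubsection{The fluid variables}
Let $v$ be the velocity and $\omega:=\curl v$ the vorticity. As in \cite{LS}, we assume that the density $\varrho$ and the \emph{speed of sound} $c:=\sqrt{dp/d\varrho}$ are positive.

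\begin{definition}[\textbf{Logarithmic density and specific vorticity}]
Given a constant $\bar\varrho>0$, we set
\begin{equation}\label{E:VARIABLES}
\rho:=\ln(\varrho/\bar\varrho),\qquad \Omega:=e^{-\rho}\omega .
\end{equation}
We regard $c$ as a function of $\rho$ and write $c':=dc/d\rho$.
\end{definition}

\subsubsection{The first-order equations}
In terms of the material derivative $B:=\p_t+v^a\p_a$, the compressible Euler equations are
\begin{subequations}\label{E:EULER}
\begin{align}
B\rho&=-\dv v,\label{E:MASS}\\
Bv^i&=-c^2\p_i\rho.\label{E:MOMENTUM}
\end{align}
\end{subequations}
Equation \eqref{E:MASS} is equivalent to the conservation of the \emph{mass current} $J$:
\begin{equation}\label{E:CURRENT}
\p_\alpha J^\alpha=0,\qquad J:=e^\rho B .
\end{equation}

\subsection{Summary of the results and discussion of earlier work}

Theorems~\ref{T:MAIN} and~\ref{T:NULL} below are Theorems~2.1 and~2.2 of \cite{LS}. The first, which is the main theorem, provides the wave-transport system. The second describes its quadratic terms. Only the proof is offered as new.

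\begin{quote}
\textbf{Summary of the argument.} Let $g$ be the acoustical metric. Before any differentiation, the Euler equations give explicit formulas for the $g$-gradients of $\rho$ and $v^i$. The formula for $v^i$ is
\begin{equation}\label{E:INTROKEY}
e^\rho c^{-2}(g^{-1})^{\alpha\beta}\p_\beta v^i
=\p_iJ^\alpha-e^\rho\epsilon_{iab}\,\omega^b\,\delta_a^\alpha .
\end{equation}
Under $\p_\alpha$, the left side becomes a weighted wave operator, the first term on the right vanishes by \eqref{E:CURRENT}, and the second becomes a curl.
\end{quote}

The proof in \cite[Sect.~5]{LS} expands $\square_g$ in Cartesian coordinates and computes $BB\rho$ and $BBv^i$ by commuting derivatives. It then matches the two expansions and uses the equations again to assemble the leftover products into null forms. Speck \cite{S} extended the result to non-constant entropy, also by direct computation. Later works on rough solutions and on shocks, such as \cite{DLMS,W,AS}, take the wave equations from these two sources. The approach via \eqref{E:INTROKEY} needs neither the expansion, nor the second material derivatives, nor the reassembly. It also explains the coefficients in the theorem. Those of the metric null forms are logarithmic derivatives of weights, and the two vorticity terms in the velocity equation are the two halves of the product rule for $\curl(e^{2\rho}\Omega)$.

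Several ideas that we use are due to others.
\begin{itemize}
\item The closest precedent for \eqref{E:INTROKEY} that we know is in aeroacoustics. M\"ohring \cite[Sect.~2.2]{M}, following Howe's \cite{H} choice of unknown, derived an exact wave equation for the \emph{stagnation enthalpy} of a rotational flow by eliminating the mass flux from a pair of first-order equations. His operator is the one that we obtain from \eqref{E:INTROKEY}, and it is also Unruh's operator \cite{U} for sound in a potential flow. Identity \eqref{E:INTROKEY} is the counterpart of M\"ohring's computation, with space translations in place of time translations.
\item For irrotational flow, Christodoulou \cite{C} and Christodoulou--Miao \cite{CM} obtained homogeneous covariant wave equations by differentiating the equation for the potential along symmetries. One may view \eqref{E:INTROKEY} as a way to do this when there is no potential.
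\item For a polytropic gas, the density equation is a rearrangement of Phillips' equation \cite{P}. The transport equation for $\Omega$ is classical, and we differentiate it in the same way as \cite{LS}.
\item The cancellation behind Theorem~\ref{T:NULL} is the one found in \cite[Subsect.~3.3]{LS}. We have only condensed it into the antisymmetry of one bilinear map.
\end{itemize}
None of these works is needed to follow the proofs, which use only elementary vector calculus and linear algebra.

\subsection{Outline}
Section~\ref{S:STATEMENTS} contains the statements. In Sect.~\ref{S:NULL}, we define the strong null condition and prove Theorem~\ref{T:NULL}. In Sect.~\ref{S:PROOF}, which is independent of Sect.~\ref{S:NULL}, we prove Theorem~\ref{T:MAIN}.

\section{Statements of the two theorems}\label{S:STATEMENTS}

\subsection{Notation}
All arguments are local, so we work on an open set with Cartesian coordinates $(x^0,x^1,x^2,x^3)$, where $x^0=t$. Lowercase Greek indices run from $0$ to $3$, lowercase Latin indices run from $1$ to $3$, and repeated lowercase indices are summed. The operators $\nabla$, $\dv$, and $\curl$ are the Euclidean spatial ones, with $(\curl X)^i=\epsilon_{iab}\p_aX^b$ and $\epsilon_{123}=1$. For a spacetime vectorfield $X$, we write
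\[
X\phi:=X^\alpha\p_\alpha\phi,\qquad \Div X:=\p_\alpha X^\alpha .
\]
Derivatives of vectorfields are taken componentwise. For example, $\p_iB=(\p_iv^a)\p_a$.

\subsection{Geometric ingredients}

\begin{definition}[\textbf{Acoustical metric, gradient, and wave operator}]
The \emph{acoustical metric} and its inverse are
\begin{subequations}
\begin{align}
g&:=-dt\otimes dt+c^{-2}\sum_{a=1}^3(dx^a-v^adt)\otimes(dx^a-v^adt),\label{E:G}\\
g^{-1}&=-B\otimes B+c^2\sum_{a=1}^3\p_a\otimes\p_a .\label{E:GINV}
\end{align}
\end{subequations}
The $g$-gradient and the covariant wave operator of a scalar function $\phi$ are
\begin{align}
\Grad\phi&:=(g^{-1})^{\alpha\beta}(\p_\beta\phi)\p_\alpha=-(B\phi)B+c^2(\p_a\phi)\p_a,\label{E:GRAD}\\
\square_g\phi&:=|\det g|^{-1/2}\Div\big(|\det g|^{1/2}\Grad\phi\big).\label{E:BOX}
\end{align}
\end{definition}

The one-forms $dt$ and $c^{-1}(dx^a-v^adt)$ are the $g$-orthonormal coframe dual to $B$ and $c\p_a$. This confirms \eqref{E:GINV}, and taking their wedge product shows that
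\begin{equation}\label{E:DET}
|\det g|^{1/2}=c^{-3}.
\end{equation}

\begin{definition}[\textbf{Standard null forms}]
For scalar functions $\phi$ and $\psi$, we set
\[
\Q^g(\phi,\psi):=(g^{-1})^{\alpha\beta}\p_\alpha\phi\,\p_\beta\psi,\qquad
\Q_{(\alpha\beta)}(\phi,\psi):=\p_\alpha\phi\,\p_\beta\psi-\p_\beta\phi\,\p_\alpha\psi .
\]
\end{definition}

\subsection{Main result I: The wave-transport system}

\begin{theorem}[\textbf{The wave-transport system of Luk and Speck}]\label{T:MAIN}
Let $(\rho,v)$ be a $C^3$ solution of \eqref{E:EULER}. Then, with each $v^i$ regarded as a scalar function,
\begin{subequations}\label{E:SYSTEM}
\begin{align}
\square_gv^i&=-c^2e^\rho(\curl\Omega)^i+2e^\rho\epsilon_{iab}(Bv^a)\Omega^b+\Q^i,\label{E:WAVEV}\\
\square_g\rho&=\Q,\label{E:WAVERHO}\\
B\Omega^i&=\Omega^a\p_av^i,\label{E:TRANSPORT}\\
\dv\Omega&=-\Omega^a\p_a\rho,\label{E:DIV}\\
B(\curl\Omega)^i&=e^\rho\Omega^a\p_a\Omega^i-e^\rho\Omega^i\dv\Omega+\PP^i,\label{E:CURL}
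\end{align}
\end{subequations}
where
\begin{subequations}
\begin{align}
\Q^i&:=-(1+c^{-1}c')\,\Q^g(\rho,v^i),\label{E:QI}\\
\Q&:=-3c^{-1}c'\,\Q^g(\rho,\rho)+2\sum_{1\le a<b\le3}\Q_{(ab)}(v^a,v^b),\label{E:Q}\\
\PP^i&:=\epsilon_{iab}\big\{(\p_a\Omega^k)\p_kv^b-(\p_av^k)\p_k\Omega^b\big\}.\label{E:P}
\end{align}
\end{subequations}
\end{theorem}

\subsection{Main result II: The structure of the source terms}

In the next theorem, $V:=(\rho,v^1,v^2,v^3,\Omega^1,\Omega^2,\Omega^3)$ may be any solution of \eqref{E:SYSTEM}. It need not come from a solution of \eqref{E:EULER}.

\begin{theorem}[\textbf{The strong null condition holds}]\label{T:NULL}
For solutions of \eqref{E:SYSTEM}, each right-hand side in \eqref{E:SYSTEM} is a sum of terms that are linear in $\p V$ and terms that are quadratic in $\p V$ and satisfy the strong null condition relative to $g$ (Def.~\ref{D:NULL}).
\end{theorem}

\section{The strong null condition and the proof of Theorem~\ref{T:NULL}}\label{S:NULL}

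\subsection{Null frames and the strong null condition}

A \emph{$g$-null frame} at a point is a basis $e_1,e_2,e_3,e_4$ whose only non-zero inner products are
\[
g(e_1,e_1)=g(e_2,e_2)=1,\qquad g(e_3,e_4)=g(e_4,e_3)=-2 .
\]
Let $\theta^1,\dots,\theta^4$ be the dual basis, so that $\p_\alpha=\sum_K\theta^K_\alpha e_K$. Frame indices are summed only where indicated. The following is \cite[Def.~3.3]{LS} in our notation.

\begin{definition}[\textbf{Strong null condition}]\label{D:NULL}
Let $\mathcal N=\sum_{\Theta,\Gamma}f^{\alpha\beta}_{\Theta\Gamma}(V)\,\p_\alpha V^\Theta\p_\beta V^\Gamma$, where $\Theta$ and $\Gamma$ label the entries of $V$. Given a $g$-null frame, let $\mathcal N_{[A]}$ be the result of replacing every $\p_\alpha V$ in $\mathcal N$ by $\theta^A_\alpha e_AV$. We say that $\mathcal N$ satisfies the \emph{strong null condition} if, for every $g$-null frame and for $A=3,4$, the term $\mathcal N_{[A]}$ agrees on solutions with a linear combination of the products
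\[
(e_KV^\Theta)(e_MV^\Gamma),\qquad (K,M)\ne(3,3),(4,4),
\]
with coefficients that depend only on $V$ and the frame.
\end{definition}

\subsection{Proof of Theorem~\ref{T:NULL}}

Apart from $\Q^i$, $\Q$, and $\PP^i$, all terms on the right of \eqref{E:SYSTEM} are linear in $\p V$. Fix a null frame and $A\in\{3,4\}$, and put $\xi:=\theta^A$. Since $\theta^3=-\frac12g(e_4,\cdot)$ and $\theta^4=-\frac12g(e_3,\cdot)$, we have $g^{-1}(\xi,\xi)=0$. Also $\xi_\alpha\xi_\beta-\xi_\beta\xi_\alpha=0$. Hence $\mathcal N_{[A]}=0$ for every standard null form $\mathcal N$, which settles $\Q^i$ and $\Q$.

For the remaining term, \eqref{E:P} gives
\[
\PP^i_{[A]}=\Pi^i(e_A\Omega,e_Av),\qquad
\Pi^i(X,Y):=\epsilon_{iab}\,\xi_a\xi_k\,(X^kY^b-Y^kX^b).
\]
By \eqref{E:GINV}, $\xi(B)^2=c^2\xi_a\xi_a$. Thus $\xi(B)\ne0$, for otherwise $\xi$ would annihilate $B,\p_1,\p_2,\p_3$. Written in the frame, \eqref{E:TRANSPORT} reads
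\[
\xi(B)\,e_A\Omega=\xi(\Omega)\,e_Av+R,\qquad
R:=\sum_{K\ne A}\big\{\theta^K(\Omega)\,e_Kv-\theta^K(B)\,e_K\Omega\big\},
\]
where $\theta^K(\Omega):=\theta^K_a\Omega^a$. Because $\Pi^i$ is bilinear and antisymmetric, it follows that
\[
\PP^i_{[A]}=\xi(B)^{-1}\,\Pi^i(R,e_Av).
\]
Each product on the right has frame indices $(K,A)$ with $K\ne A$, as Def.~\ref{D:NULL} allows. \qed

\section{Proof of Theorem~\ref{T:MAIN}}\label{S:PROOF}

\subsection{The wave equations}

We begin with the first-order identities on which the proof rests.

\begin{lemma}[\textbf{The acoustical gradients of $\rho$ and $v^i$}]\label{L:GRAD}
Solutions of \eqref{E:EULER} satisfy
\begin{subequations}
\begin{align}
\Grad\rho&=(\dv v)B-(Bv^a)\p_a,\label{E:GRADRHO}\\
e^\rho c^{-2}\Grad v^i&=\p_iJ-e^\rho\epsilon_{iab}\,\omega^b\,\p_a.\label{E:GRADV}
\end{align}
\end{subequations}
\end{lemma}

\begin{proof}
Inserting \eqref{E:EULER} into \eqref{E:GRAD} gives \eqref{E:GRADRHO}, as well as the first of the two formulas
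\[
e^\rho c^{-2}\Grad v^i=e^\rho\big\{(\p_i\rho)B+(\p_av^i)\p_a\big\},\qquad
\p_iJ=e^\rho\big\{(\p_i\rho)B+(\p_iv^a)\p_a\big\}.
\]
The second is the product rule. Subtract them and use $\p_iv^a-\p_av^i=\epsilon_{iab}\omega^b$.
\end{proof}

\begin{lemma}[\textbf{Wave equations for $v^i$ and $\rho$}]\label{L:WAVE}
Solutions of \eqref{E:EULER} satisfy \eqref{E:WAVEV} and \eqref{E:WAVERHO}.
\end{lemma}

\begin{proof}
For any positive weight $w=w(\rho)$, \eqref{E:BOX}, \eqref{E:DET}, and the product rule give
\begin{equation}\label{E:WEIGHT}
\square_g\phi=w^{-1}\Div(w\Grad\phi)-\big(\ln(c^3w)\big)'\,\Q^g(\rho,\phi).
\end{equation}

Take $\phi=v^i$ and $w=e^\rho c^{-2}$. Then $(\ln(c^3w))'=1+c^{-1}c'$, so the null form term in \eqref{E:WEIGHT} is $\Q^i$. Since $\Div\p_iJ=\p_i\Div J=0$, the divergence of \eqref{E:GRADV} is
\begin{equation}\label{E:DIVFORM}
\Div(w\Grad v^i)=-\big(\curl(e^{2\rho}\Omega)\big)^i
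=-e^{2\rho}\big\{(\curl\Omega)^i+2\epsilon_{iab}(\p_a\rho)\Omega^b\big\}.
\end{equation}
Dividing by $w$ and using $-c^2\p_a\rho=Bv^a$, we obtain \eqref{E:WAVEV}.

Now take $\phi=\rho$ and $w=1$, so that $(\ln(c^3w))'=3c^{-1}c'$. Since $\Div B=\dv v$, the divergence of \eqref{E:GRADRHO} is
\[
\Div\Grad\rho=(\dv v)^2+B(\p_av^a)-\p_a(Bv^a)=(\p_av^a)\p_bv^b-(\p_av^b)\p_bv^a .
\]
The terms with $a=b$ cancel, and the others add up to $2\sum_{a<b}\Q_{(ab)}(v^a,v^b)$. This proves \eqref{E:WAVERHO}.
\end{proof}

\subsection{The vorticity equations}

\begin{lemma}[\textbf{Transport-divergence-curl system for $\Omega$}]\label{L:VORT}
Solutions of \eqref{E:EULER} satisfy \eqref{E:TRANSPORT}, \eqref{E:DIV}, and \eqref{E:CURL}.
\end{lemma}

\begin{proof}
Equation \eqref{E:DIV} is the identity $\dv(e^\rho\Omega)=\dv\omega=0$.

By \eqref{E:MOMENTUM}, $\p_tv+\omega\times v=-\frac12\nabla|v|^2-c^2(\rho)\nabla\rho$, which is a gradient. We take the curl, using $\dv\omega=0$, and then apply \eqref{E:MASS}:
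\[
0=B\omega+(\dv v)\,\omega-\omega^a\p_av=e^\rho\big(B\Omega-\Omega^a\p_av\big).
\]
This is \eqref{E:TRANSPORT}. Taking the curl of each side of \eqref{E:TRANSPORT}, we get
\[
B(\curl\Omega)^i+\epsilon_{iab}(\p_av^k)\p_k\Omega^b
=\Omega^a\p_a\omega^i+\epsilon_{iab}(\p_a\Omega^k)\p_kv^b .
\]
This is \eqref{E:CURL}, because $\Omega^a\p_a\omega^i=e^\rho\Omega^a\p_a\Omega^i-e^\rho\Omega^i\dv\Omega$ by \eqref{E:VARIABLES} and \eqref{E:DIV}.
\end{proof}

Lemmas~\ref{L:WAVE} and~\ref{L:VORT} together prove Theorem~\ref{T:MAIN}. \qed

\begin{remark}[\textbf{The velocity equation has a single source term}]
The conformal metric $\tilde g:=e^\rho c\,g$ satisfies $|\det\tilde g|^{1/2}\tilde g^{-1}=e^\rho c^{-2}g^{-1}$ and $|\det\tilde g|^{1/2}=e^{2\rho}c^{-1}$. Hence \eqref{E:DIVFORM} states that
\[
\square_{\tilde g}v^i=-c\,e^{-2\rho}\big(\curl(e^{2\rho}\Omega)\big)^i .
\]
For $\Omega=0$, this is the homogeneous equation recorded in \cite[Remark~2.5]{LS}.
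\end{remark}

\end{document}
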